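\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,mathptmx}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{{\R}^n}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}

\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Traces of Finite Energy Flows]{Power-Law Fluids with Finite Energy ---
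Traces on Lipschitz Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lateral boundary values of incompressible flows of finite energy are characterised, for
Newtonian and power-law fluids with growth exponent $1<p<\infty$. Besides Gagliardo's condition in
space and vanishing flux, there is one requirement. It concerns the slip of the boundary velocity
relative to the potential flow with the same normal component: the slip must have
$(p-1)/(3p-2)$ time derivatives in $L_{3-2/p}$, in the sense of Slobodetski{\u\i}. This is
sufficient on every bounded Lipschitz domain. It is necessary on all such domains for $p\le2$, and
for every $p$ if the domain is convex or $C^1$. The proof combines potentials having kernels
supported in cones with a nonlinear decomposition in time. As an application, the admissible
Dirichlet data are determined for the $p$-Stokes system, for Ladyzhenskaya's model and for the
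planar Navier--Stokes equations.
\end{abstract}

\maketitle

\section{Introduction}
This work takes up the trace problem for time-dependent solenoidal vector fields, which Fursikov,
Gunzburger and Hou~\cite{FGH02} treated for Hilbert spaces over smooth cylinders.

The problem comes from the equations of an incompressible fluid in a bounded domain
$\Omega\subset\Rn$, $n\ge2$, with boundary $\Gamma$. With $I=\,]0,T[\,$ and $Du$ denoting the
symmetric gradient, they are
\begin{equation}\label{eq:system}
 \begin{aligned}
 \partial_tu+\kappa\dv(u\otimes u)-\dv A(Du)+\nabla\pi&=f,\quad \dv u=0
   &&\text{in } Q:=\Omega\times I,\\
 u&=g &&\text{on }\Sigma:=\Gamma\times I.
 \end{aligned}
\end{equation}
Here $\kappa\in\{0,1\}$, and the model stress is $A(D)=|D|^{p-2}D$; Newtonian fluids have $p=2$.
For $g=0$, weak solutions were constructed by Ladyzhenskaya~\cite{Lad67} and Lions~\cite{Lio69}.
Their natural space $X_p$ consists of the solenoidal fields $u\in L_p(I;W^{1,p}(\Omega))$ for
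which $\partial_tu$, tested against solenoidal fields vanishing on $\Gamma$, lies in
$L_{p'}(I;W^{-1,p'})$; cf.\ Definition~\ref{def:X}. Non-zero data are handled by subtracting a
field in $X_p$ with trace $g$. So the question is \emph{which $g$ are traces of fields in $X_p$}.

The earlier results are mainly for $p=2$. In~\cite{FGH02} the time derivative is controlled on all
test fields, which leaves no room for the pressure and forces extra time regularity of the normal
component of $g$. Raymond~\cite{Ray07} obtained optimal regularity results for the Stokes system in
smooth domains by treating the two parts of the Helmholtz decomposition of $u$ separately. Farwig,
Kozono and Sohr~\cite{FKS11} constructed Navier--Stokes flows in smooth domains for data in Serrin
type classes. On Lipschitz cylinders, Shen~\cite{She91} solved the Stokes system for $L_2$-data
with nontangential estimates. Recent work on rough boundaries includes the regularity theory of
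Breit and Gaudin~\cite{BG25} and the very weak solutions of Bai, Li and Su~\cite{BLS26}. For
non-Newtonian fluids, Bothe and Pr\"uss~\cite{BP07} treated inhomogeneous data for strong
solutions, and for the scalar $p$-Laplacian such data were studied by Fontes~\cite{Fon09}. To our
knowledge the traces of $X_p$ have not been described before for any $p\ne2$, nor for $p=2$ on
Lipschitz domains.

The answer involves the pressure. If $h(\cdot,t)$ is harmonic, then $u=\nabla h$ is invisible to
solenoidal test fields, so it needs no regularity in $t$ at all. We therefore let $Ng=\nabla h$ be
the potential flow having the same normal component as $g$, and we introduce the \emph{slip}
\begin{equation*}
  Sg=g-(Ng)|_\Gamma .
\end{equation*}
This is a tangential field. In a half-space it is the combination of components known from
Ukai's solution formula~\cite{Uka87}. Our main result reads, in short form:

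\begin{theorem*}
Let $\Omega$ be a bounded Lipschitz domain and $1<p\le2$, or let $\Omega$ be a bounded convex or
$C^1$ domain and $1<p<\infty$. Then $g$ is the trace of a field in $X_p$ if and only if
$g\in L_p(I;W^{1-1/p,p}(\Gamma))$, the flux of $g$ vanishes for almost every $t$, and
\begin{equation}\label{eq:intro}
 \int_\Gamma\int_I\int_I\frac{|Sg(\zeta,t)-Sg(\zeta,s)|^{3-2/p}}{|t-s|^{2-1/p}}\,ds\,dt\,d\zeta
 <\infty .
\end{equation}
\end{theorem*}

The full statement, Theorem~\ref{thm:main}, adds a two-sided estimate of the least energy of an
extension. It also gives sufficiency for all $p$ on all Lipschitz domains. Some restriction is
needed for the necessity: for each $p>2$ it fails in a plane sector, cf.\ Remark~\ref{rem:sector}.

The exponent $3-2/p$ can be understood as follows. A slip of amplitude $a$ and period $\tau$,
confined to a boundary layer of thickness $\varepsilon$, costs
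$\varepsilon(a/\varepsilon)^p+\varepsilon(a\varepsilon/\tau)^{p'}$ per unit of area and time. The
best thickness is $\varepsilon=(a^{p-2}\tau)^{1/p}$, at the cost $a^{3-2/p}\tau^{-1/p'}$. Since
this thickness depends on the amplitude, our extension is nonlinear for $p\neq2$.

For the system itself we obtain

\begin{theorem*}
Let $\Omega$ and $p$ be as above, with $p\ge\frac{2n}{n+2}$ if $\kappa=0$ and
$p\ge\frac{3n+2}{n+2}$ if $\kappa=1$. Then \eqref{eq:system} has a solution in
$L_\infty(I;L_2)\cap L_p(I;W^{1,p})$ if and only if $g$ satisfies the conditions above and its
normal component lies in $L_\infty(I;H^{-1/2}(\Gamma))$.
\end{theorem*}

The hypotheses on $A$, $f$ and the initial value are given with Theorem~\ref{thm:pde}. On arbitrary
Lipschitz domains this covers the Stokes system in all dimensions and the planar Navier--Stokes
equations. The three-dimensional Navier--Stokes equations ($p=2<11/5$) are not covered.

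Two constructions carry the proof, and both work for all $p$ on all Lipschitz domains. The first is
a stationary extension of $g$ written as the potential flow plus the divergence of a skew
potential, which depends \emph{only on the slip} (Theorem~\ref{thm:stationary}). The second splits
every $u\in X_p$ into a harmonic gradient and a field whose time derivative is controlled on all of
$\Rn$ (Theorem~\ref{thm:split}). The idea of splitting off a harmonic pressure is due to
Wolf~\cite{Wol07}. We obtain estimates up to the boundary from support preserving kernels in the
manner of Bogovski{\u\i} and of Costabel and McIntosh~\cite{CM10}, and from Rychkov's extension
operator~\cite{Ryc99}.

\subsection*{Contents}
Section~\ref{sec:prelim} fixes the notation, lists the results that we quote and defines the slip.

Section~\ref{sec:time} describes the seminorm in \eqref{eq:intro} by decompositions in the time
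variable.

In Section~\ref{sec:potentials} the support preserving potentials are introduced and the two
constructions just mentioned are carried out.

Section~\ref{sec:traces} gives the trace theorem and its application to \eqref{eq:system}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Throughout, $\Omega\subset\Rn$ is a bounded, connected Lipschitz domain, $n\ge2$, and $T<\infty$.
The outer normal is $\nu$, surface measure is $d\zeta$, the trace on $\Gamma$ is $\gamma$, and
$d(x)=\dist(x,\Gamma)$. For $1<p<\infty$ we put $p'=p/(p-1)$ and
\begin{equation*}
  q=3-\frac2p=1+\frac2{p'},\qquad m=\min(p,2),\qquad \ell_k=2^{-k}\quad(k\in\Z).
\end{equation*}
Note that $m\le q<3$, and that $q\le2$ exactly when $p\le2$. Until Section~\ref{sec:appl},
constants $c$ depend only on $\Omega$, the exponents and the order of differentiation. We write
$a\approx b$ if $a/c\le b\le ca$.

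Spaces of scalar and vector valued functions are denoted alike, and $\|\cdot\|_r$ is the
$L_r$-norm. The mean of $f$ over $B$ is $\mean fB$, and $\cm$ is the Hardy--Littlewood maximal
operator, applied after extension by $0$. For matrix fields,
$(\dv\Psi)_a=\sum_b\partial_b\Psi_{ab}$; this is solenoidal if $\Psi$ is skew. Recall that
$u\in W^{1,p}(\Omega)$ lies in $W^{1,p}_0(\Omega)$ if $u/d\in L_p$, or if its extension by $0$ lies
in $W^{1,p}(\Rn)$.

We need a standard form of Gagliardo's trace estimate.

\begin{lemma}\label{lem:means}
{\rm(i)} For $1<r<\infty$ and $F\in L_r(\Rn)$,
\begin{equation*}
 \sum_{k\ge0}\ell_k\int_\Gamma\mean{|F|}{B(\zeta,\ell_k)}^r\,d\zeta\le c\|F\|_r^r .
\end{equation*}
{\rm(ii)} For $f\in W^{1,p}(\Rn)$ and $k\ge0$, let
$D_k(\zeta)=\sum_{j\ge k}\ell_j\mean{|\nabla f|}{B(\zeta,\ell_j)}$. Then
\begin{equation*}
 \sum_{k\ge0}\ell_k^{1-p}\|D_k\|_{L_p(\Gamma)}^p\le c\|\nabla f\|_p^p,\qquad
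 \mean{|f-\gamma f(\zeta)|}{B(\zeta,\ell_k)}\le cD_k(\zeta)\quad\text{for a.e. }\zeta\in\Gamma.
\end{equation*}
\end{lemma}

\begin{proof}
The ball $B(\zeta,\ell_k)$ meets the shell $\{\ell_k/c<d<\ell_k\}$ in a set of measure at least
$\ell_k^n/c$, and on this set $\mean{|F|}{B(\zeta,\ell_k)}\le c\cm F$. By Fubini's theorem the
$k$th term in (i) is therefore at most $c\int(\cm F)^r$, taken over the shell. The shells have
bounded overlap, so the maximal theorem gives (i).

The first estimate in (ii) follows from (i) and Young's inequality for sequences. By Poincar\'e's
inequality, the means of $f$ over $B(\zeta,\ell_j)$ and $B(\zeta,\ell_{j+1})$ differ by at most
$c\ell_j\mean{|\nabla f|}{B(\zeta,\ell_j)}$. So they converge almost everywhere and in
$L_p(\Gamma)$, and the limit depends continuously on $f\in W^{1,p}$. It equals $\gamma f$ for
smooth $f$, hence for all $f$. Telescoping gives the second estimate.
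\end{proof}

\subsection{Solenoidal Fields and the Energy Space}\label{sec:sol}
Let $\cv$ denote the solenoidal fields in $C_0^\infty(\Omega)$, and set
\begin{gather*}
 W_p=\{\,u\in W^{1,p}(\Omega)\mid\dv u=0\,\},\qquad V_p=W_p\cap W^{1,p}_0(\Omega),\\
 Y_p=\Big\{\,g\in W^{1-1/p,p}(\Gamma)\Bigm|\int_\Gamma g\cdot\nu\,d\zeta=0\,\Big\}.
\end{gather*}
The following facts may be found in~\cite[Ch.~III]{Gal11}. Bogovski{\u\i}'s operator $\cb$ sends
each $f\in C_0^\infty(\Omega)$ of mean zero linearly to a field in $C_0^\infty(\Omega)$ with
$\dv\cb f=f$, and $\|\cb f\|_{W^{1,r}}\le c\|f\|_r$ for $1<r<\infty$. Consequently
$\gamma\colon W_p\to Y_p$ has a bounded linear right-inverse $R$. The space $\cv$ is dense in
$V_p$, and a distribution that annihilates $\cv$ is a gradient.

The closure of $\cv$ in $L_2(\Omega)$ is denoted by $H$, and $P$ is the orthogonal projection onto
$H$. It annihilates gradients. For solenoidal $u\in L_2(\Omega)$, the field $u-Pu$ is the gradient
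of the weak solution of the Neumann problem with datum $u\cdot\nu$, whence
\begin{equation}\label{eq:helmholtz}
 \|u-Pu\|_2\approx\|u\cdot\nu\|_{H^{-1/2}(\Gamma)} .
\end{equation}

\begin{definition}\label{def:X}
The space $X_p$ consists of the $u\in L_p(I;W_p)$ for which there is a
$\dot u\in L_{p'}(I;V_p')$ such that
$\frac d{dt}\int_\Omega u\cdot\varphi\,dx=\langle\dot u,\varphi\rangle$ in $\cd'(I)$ for every
$\varphi\in\cv$. The energy of $u$ is
\begin{equation*}
 J(u)=\|u\|_{L_p(I;W^{1,p}(\Omega))}^p+\|\dot u\|_{L_{p'}(I;V_p')}^{p'} .
\end{equation*}
\end{definition}

Two more results will be quoted. By Rychkov's theorem~\cite{Ryc99}, there is one linear extension
operator $\ce$ which is bounded $W^{s,r}(\Omega)\to W^{s,r}(\Rn)$ for all $s\in\Z$ and
$1<r<\infty$. Here $W^{-1,r}(\Omega)$ is the dual of $W^{1,r'}_0(\Omega)$. We may assume that all
extensions are supported in a fixed ball.

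Secondly, let $V\subset H_0\subset V'$ be a Gelfand triple with $V$ reflexive. If $y\in L_p(I;V)$
and $y'\in L_{p'}(I;V')$, then $y\in C(\overline I;H_0)$ and
$\frac d{dt}\|y\|_{H_0}^2=2\langle y',y\rangle$; cf.~\cite[Ch.~2]{Lio69}. We refer to this as
Lions' lemma.

\subsection{The Neumann Problem and the Slip}
For a function $F$ in $\Omega$, let $F^*(\zeta)$ be the supremum of $|F(x)|$ over the $x\in\Omega$
with $|x-\zeta|<\beta d(x)$, where $\beta$ is large and fixed. Recall that
$\|F\|_{L_r(\Omega)}\le c\|F^*\|_{L_r(\Gamma)}$. We consider the property:
\begin{itemize}
\item[$(N_r)$] For each $\phi\in L_r(\Gamma)$ of mean zero there is a harmonic $h$, unique up to a
constant, such that $(\nabla h)^*\in L_r(\Gamma)$ and $\nabla h$ has nontangential limits with
$\nu\cdot\nabla h=\phi$ almost everywhere. Moreover, $\|(\nabla h)^*\|_r\le c\|\phi\|_r$.
\end{itemize}
Every bounded Lipschitz domain has $(N_r)$ for $1<r<2+\varepsilon(\Omega)$, by the theorems of
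Jerison--Kenig~\cite{JK81} and Dahlberg--Kenig~\cite{DK87}; see~\cite{Mit97} for disconnected
$\Gamma$. It holds for all $1<r<\infty$ if $\Omega$ is $C^1$~\cite{FJR78}, and at least for
$1<r\le3$ if $\Omega$ is convex~\cite{KS08}. Thus $(N_m)$ always holds, and $(N_q)$ holds in all
the cases listed in the introduction.

\begin{definition}
For a field $g\in L_m(\Gamma)$ with zero flux, let $h$ be given by $(N_m)$ for $\phi=g\cdot\nu$.
The \emph{potential flow} of $g$ is $Ng=\nabla h$, and the \emph{slip} is $Sg=g-(Ng)|_\Gamma$.
\end{definition}

Clearly $\nu\cdot Sg=0$, and $S$ is bounded in the $L_m(\Gamma)$-norm. If $(N_q)$ holds, then the
uniqueness in $(N_m)$ shows that also
\begin{equation}\label{eq:Sq}
 \|Sg\|_{L_q(\Gamma)}\le c\|g\|_{L_q(\Gamma)} .
\end{equation}
Gauss' formula is valid for $Ng$ with its nontangential boundary values. This follows by
localising, translating into $\Omega$ and using dominated convergence.

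\begin{lemma}\label{lem:noslip}
If $h$ is harmonic and $\nabla h\in W^{1,p}(\Omega)$, then $S(\gamma\nabla h)=0$.
\end{lemma}

\begin{proof}
Extend $f=\nabla h$ to $W^{1,p}(\Rn)$. Let $|x-\zeta|<\beta d(x)$ with $d(x)$ small. The mean value
property and Lemma~\ref{lem:means} give $|f(x)-\gamma f(\zeta)|\le cD_k(\zeta)$ for a $k$ with
$\ell_k\approx d(x)$. So $f^*\in L_p(\Gamma)$, and $f$ tends nontangentially to $\gamma f$ almost
everywhere. By uniqueness, $N(\gamma f)=f$.
\end{proof}

\section{Decompositions in the Time Variable}\label{sec:time}
For a vector function $f\in L_1(I)$ and a sequence $(f_k)_{k\ge0}$ in $W^{1,p'}(I)$ we write
\begin{equation*}
 [f]^q=\int_I\int_I\frac{|f(t)-f(s)|^q}{|t-s|^{2-1/p}}\,ds\,dt,\qquad
 \cd(f,(f_k))=\sum_{k\ge0}\big(\ell_k^{1-p}\|f-f_k\|_p^p+\ell_k^{1+p'}\|f_k'\|_{p'}^{p'}\big).
\end{equation*}
Later $f_k$ will be the part of the slip that is felt at distance $\ell_k$ from the wall. The next
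two propositions are a concrete case of the interpolation method with two exponents of Lions and
Peetre~\cite{LP64}, and the first proof sorts spline coefficients by size, as is customary in
nonlinear approximation; cf.~\cite{DP88}. We give the details, since the non-homogeneous form of
the estimates is needed.

\begin{proposition}\label{prop:decomp}
If $[f]<\infty$, there is a sequence $(f_k)$ with $\cd(f,(f_k))\le c[f]^q$. When $f$ depends
measurably on a parameter, so do the $f_k$.
\end{proposition}

\begin{proof}
Let $\tau_j=2^{-j}T$, and let $\varphi_{j\mu}$, $0\le\mu\le2^j$, be the piecewise linear hat
functions on $I$ with nodes $\mu\tau_j$. Put
$P_jf=\sum_\mu\mean f{\supp\varphi_{j\mu}}\varphi_{j\mu}$. Then $P_0f$ is constant, $P_jf\to f$ in
$L_1$, and
\begin{equation*}
 P_jf-P_{j-1}f=\sum_\mu c_{j\mu}\varphi_{j\mu},\qquad j\ge1 .
\end{equation*}
The nodal value $c_{j\mu}$ is a convex combination of differences of means of $f$ over intervals of
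length at least $\tau_j$, lying within $3\tau_j$ of the node. So Jensen's inequality gives
\begin{equation}\label{eq:coeff}
 \sum_{j,\mu}|c_{j\mu}|^q\tau_j^{1/p}
 \le c\sum_j\tau_j^{1/p-2}\iint_{|t-s|\le6\tau_j}|f(t)-f(s)|^q\,ds\,dt\le c[f]^q .
\end{equation}
In particular $f=P_0f+\sum c_{j\mu}\varphi_{j\mu}$, with absolute convergence in $L_1$.

To each $c_{j\mu}\ne0$ we assign the thickness
$\varepsilon_{j\mu}=(|c_{j\mu}|^{p-2}\tau_j)^{1/p}$. It is chosen so that
\begin{equation}\label{eq:balance}
 \varepsilon_{j\mu}^{1-p}\,|c_{j\mu}|^p\,\tau_j
 =\varepsilon_{j\mu}^{1+p'}\,(|c_{j\mu}|/\tau_j)^{p'}\,\tau_j=|c_{j\mu}|^q\tau_j^{1/p}.
\end{equation}
For $i\in\Z$, let $F_i$ be the sum of the terms $c_{j\mu}\varphi_{j\mu}$ having
$\ell_{i+1}<\varepsilon_{j\mu}\le\ell_i$.

If $p=2$, at most two values of $j$ occur in $F_i$. If $p\ne2$, the coefficients in $F_i$ satisfy
\begin{equation*}
 |c_{j\mu}|\approx\ell_i^{p/(p-2)}\tau_j^{-1/(p-2)},\qquad
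 |c_{j\mu}|/\tau_j\approx\ell_i^{p/(p-2)}\tau_j^{-(p-1)/(p-2)},
\end{equation*}
so both quantities vary geometrically with $j$. Almost every $t$ lies in two supports for each $j$.
In either case, then, the sums of $|c_{j\mu}|$ and of $|c_{j\mu}|/\tau_j$ over the terms of $F_i$
whose support contains $t$ are at most $c$ times the supremum of their terms. Therefore
\begin{equation*}
 \|F_i\|_p^p\le c\sum|c_{j\mu}|^p\tau_j,\qquad
 \|F_i'\|_{p'}^{p'}\le c\sum(|c_{j\mu}|/\tau_j)^{p'}\tau_j,
\end{equation*}
with summation over the terms of $F_i$. For $x_i=\ell_i^{-1/p'}\|F_i\|_p$ and
$y_i=\ell_i^{1+1/p'}\|F_i'\|_{p'}$, formulas \eqref{eq:coeff} and \eqref{eq:balance} now yield
$\sum_i(x_i^p+y_i^{p'})\le c[f]^q$.

Finally we set $f_k=P_0f+\sum_{i<k}F_i$. Then
\begin{equation*}
 \ell_k^{-1/p'}\|f-f_k\|_p\le\sum_{i\ge k}2^{-(i-k)/p'}x_i,\qquad
 \ell_k^{1+1/p'}\|f_k'\|_{p'}\le\sum_{i<k}2^{-(k-i)(1+1/p')}y_i,
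\end{equation*}
and Young's inequality gives the estimate. Measurability is clear from the construction.
\end{proof}

\begin{proposition}\label{prop:converse}
For every $f\in L_p(I)$ and every sequence $(f_k)$,
\begin{equation*}
 [f]^q\le c\big(\|f\|_p^p+\cd(f,(f_k))\big).
\end{equation*}
\end{proposition}

\begin{proof}
Let $O(t,\tau)=\tau^{-1}\int_{s\in I,\,|s-t|<\tau}|f(s)-f(t)|\,ds$. Averaging the triangle
inequality over the points between $s$ and $t$ gives $|f(t)-f(s)|\le O(t,|t-s|)+O(s,|t-s|)$. Hence
\begin{equation}\label{eq:osc}
 [f]^q\le c\int_I\int_0^\infty O(t,\tau)^q\,\tau^{1/p-2}\,d\tau\,dt .
\end{equation}
Put $f_k=0$ for $k<0$, and let $\alpha_k=\cm(f-f_k)$, $\beta_k=\cm(f_k')$. For almost every $t$,
\begin{equation}\label{eq:Obound}
 O(t,\tau)\le c\big(\alpha_k(t)+\tau\beta_k(t)\big)\qquad\text{for all }k\in\Z,\ \tau>0 .
\end{equation}
Set $e_k=\ell_k^{1-p}\alpha_k^p+\ell_k^{1+p'}\beta_k^{p'}$. By the maximal theorem,
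$\int_I\sum_{k\in\Z}e_k\,dt\le c(\|f\|_p^p+\cd(f,(f_k)))$. So it suffices to bound the inner
integral in \eqref{eq:osc} by $c\sum e_k(t)$, and we may assume $0<\sum e_k(t)<\infty$.

Fix such a $t$ and define
\begin{equation*}
 \tilde e_k=\sup_j2^{-|j-k|}e_j,\qquad a_k=\ell_k^{1/p'}\tilde e_k^{\,1/p},\qquad
 s_k=\ell_k^q\,\tilde e_k^{\,2/p-1}.
\end{equation*}
Then $\sum\tilde e_k\le3\sum e_k$, while $\alpha_k\le a_k$ and $\beta_k\le a_k/s_k$. Since
$|2/p-1|<1<q$, we have $2^{-q-1}\le s_{k+1}/s_k\le2^{1-q}<1$. So the intervals $[s_{k+1},s_k]$
cover $\,]0,\infty[\,$, and on the $k$th of them \eqref{eq:Obound} gives $O(t,\tau)\le ca_k$. Its
contribution to the inner integral is at most $ca_k^qs_k^{-1/p'}=c\tilde e_k$.
\end{proof}

\section{Support Preserving Potentials}\label{sec:potentials}
\subsection{Kernels in Cones}
As $\Omega$ is Lipschitz, there are finitely many $\eta_i\in C_0^\infty(\Rn)$ with $\sum\eta_i=1$
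near $\overline\Omega$, and closed truncated cones $C_i$ with vertex $0$ and non-empty interior,
such that
\begin{equation}\label{eq:cone}
 y+z\in\Omega,\quad d(y+z)\ge|z|/c\qquad\text{for }y\in\overline\Omega\cap\supp\eta_i,\quad
 z\in C_i\setminus\{0\}.
\end{equation}
Let $k_i(z)=\chi(z)a_i(z/|z|)\,z|z|^{-n}$. Here $a_i$ is smooth with integral $1$ over the unit
sphere, $\chi\in C_0^\infty(\Rn)$ equals $1$ near $0$, and both are chosen so that
$\supp k_i\subset C_i$. Then
\begin{equation*}
 \dv k_i=\delta-\rho_i,\qquad \rho_i\in C_0^\infty(\Rn),\quad\supp\rho_i\subset C_i .
\end{equation*}
Since $k_i\in L_1$ and $\nabla k_i$ is a Calder\'on--Zygmund kernel, convolution by $k_i$ has
\emph{order $-1$}. By this we mean that it is bounded $W^{s,r}(\Rn)\to W^{s+1,r}(\Rn)$ for all
$s\in\Z$, $1<r<\infty$.

For a vector field $f$ supported in $\overline\Omega$ we define
\begin{equation*}
 (B_0f)_{ab}=\sum_i\big(k_{i,b}*(\eta_if_a)-k_{i,a}*(\eta_if_b)\big),\qquad
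 Zf=\sum_i\big(\rho_i*(\eta_if)+k_i*(\nabla\eta_i\cdot f)\big).
\end{equation*}
Both operators have order $-1$, and by \eqref{eq:cone} they preserve supports in $\overline\Omega$.
If $\dv f=0$ in $\Rn$, differentiation gives $f=\dv B_0f+Zf$, so $Zf$ is again solenoidal. With
$B=B_0(1+Z+\dots+Z^n)$, iteration yields
\begin{equation}\label{eq:homotopy}
 f=\dv Bf+Z^{n+1}f\qquad\text{when }\dv f=0,\quad\supp f\subset\overline\Omega .
\end{equation}
Here $Bf$ is skew, and $Z^{n+1}$ is bounded from $L_m$ to
$W^{n+1,m}(\Rn)\subset W^{1,\infty}(\Rn)$.

We also need pointwise information. A function $F\in C^\infty(\Omega)$ is said to be of
\emph{type $a$ at $\zeta\in\Gamma$} if
\begin{equation*}
 |\nabla^jF(x)|\le c_j\,d(x)^{a-j}|x-\zeta|^{-n},\qquad x\in\Omega,\quad j\ge0 .
\end{equation*}
For $a\ge1$ such an $F$ is integrable, and we extend it by $0$.

\begin{lemma}\label{lem:type}
If $F$ is of type $1$ at $\zeta$, then $BF$ is of type $2$ at $\zeta$, with constants depending
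only on $\Omega$ and those of $F$.
\end{lemma}

\begin{proof}
Type $2$ implies type $1$, because $\Omega$ is bounded. So it suffices to treat $k*(\eta F)$, where
$\eta$ is smooth with support in $\supp\eta_i$, and $k$ is supported in $C_i$ with
$|\nabla^jk(z)|\le c_j|z|^{1-n-j}$. Fix $x\in\Omega$ and write $d=d(x)$. Use a smooth cut-off to
split $k=k'+k''$, where $k'$ is supported in $|z|\le d/2$ and $k''$ in $|z|\ge d/4$.

In $k'*(\eta F)$ we let the derivatives fall on $\eta F$. As $\|k'\|_1\le cd$, this gives the bound
$c_jd^{2-j}|x-\zeta|^{-n}$ at $x$.

In $k''*(\eta F)$ we let them fall on $k''$. By \eqref{eq:cone}, only points $y\in B(x,c_0d)$
contribute, for a fixed $c_0$. So the $j$th derivative at $x$ is at most
\begin{equation*}
 c_jd^{1-n-j}\int_{\Omega\cap B(x,c_0d)}d(y)|y-\zeta|^{-n}\,dy .
\end{equation*}
If $|x-\zeta|\ge2c_0d$, the integral is clearly at most $cd^{n+1}|x-\zeta|^{-n}$. Otherwise it is
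at most $\int_{B(\zeta,3c_0d)}|y-\zeta|^{1-n}dy\le cd$, which gives the same bound.
\end{proof}

\subsection{A Stationary Right-Inverse Built on the Slip}
In general the potential flow $Ng$ is not in $W^{1,p}(\Omega)$. The next theorem shows that it can
be corrected to an extension of $g$ by a term which is computed from $Sg$ alone.

\begin{theorem}\label{thm:stationary}
There is a linear operator $\Theta$, taking fields $\sigma\in L_1(\Gamma)$ to smooth skew matrix
fields in $\Omega$, such that
\begin{equation}\label{eq:Theta}
 |\nabla^j\Theta\sigma(x)|\le c_j\,d(x)^{2-j}\int_\Gamma|x-\zeta|^{-n}|\sigma(\zeta)|\,d\zeta,
 \qquad j\ge0,
\end{equation}
and such that for every $1<p<\infty$ a bounded right-inverse of $\gamma\colon W_p\to Y_p$ is given
by
\begin{equation*}
 R_0g=Ng+\dv\Theta Sg .
\end{equation*}
\end{theorem}

\begin{proof}
Let $E$ be the fundamental solution of $\Delta$. For $x\notin\Gamma$ we set
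\begin{equation*}
 (K\sigma)_a(x)=\sum_b\int_\Gamma\partial_bE(x-\zeta)\,(\sigma_a\nu_b-\sigma_b\nu_a)(\zeta)\,d\zeta ,
\end{equation*}
and we denote the matrix kernel of this operator by $K(x,\zeta)$. Take Whitney cubes $W$ of
$\Omega$, of side $\ell_W$, with the usual partition of unity $\varphi_W$. For each $W$ choose a
ball $W^*$ outside $\overline\Omega$, whose radius and distance to $\Gamma$ are $\approx\ell_W$ and
whose distance to $W$ is at most $c\ell_W$. Define, in $\Omega$,
\begin{equation*}
 \Lambda f=\sum_W\mean f{W^*}\varphi_W,\qquad L\sigma=\Lambda K\sigma-K\sigma,\qquad\Theta=BL .
\end{equation*}

The kernel of $L$ is $\sum_W\varphi_W(x)\big(\mean{K(\cdot,\zeta)}{W^*}-K(x,\zeta)\big)$. For
$x\in\supp\varphi_W$ and $y\in W^*$ one has $|y-\zeta|\approx|x-\zeta|$ and
\begin{equation*}
 |K(y,\zeta)-K(x,\zeta)|\le c\,d(x)|x-\zeta|^{-n}.
\end{equation*}
Indeed, this follows from the mean value theorem when $|x-\zeta|$ exceeds a large multiple of
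$d(x)$, and otherwise each term is at most $cd(x)^{1-n}$. For $j\ge1$ moreover
$|\nabla_x^jK(x,\zeta)|\le c_jd(x)^{1-j}|x-\zeta|^{-n}$. So by Leibniz' rule the kernel of $L$ is
of type $1$ at $\zeta$, uniformly in $\zeta$. Lemma~\ref{lem:type} now gives \eqref{eq:Theta}.

Next let $g\in Y_p$ and $\sigma=Sg$. Let $w$ be equal to $Rg-Ng$ in $\Omega$ and to $0$ elsewhere,
so that $\|w\|_m\le c\|g\|_{Y_p}$. Its boundary value $\sigma$ is tangential and $Ng$ is curl free.
Hence Gauss' formula gives, in $\cd'(\Rn)$,
\begin{equation*}
 \dv w=0,\qquad
 \partial_bw_a-\partial_aw_b=\omega_{ab}-(\sigma_a\nu_b-\sigma_b\nu_a)\,d\zeta .
\end{equation*}
Here $\omega_{ab}$ is $\partial_b(Rg)_a-\partial_a(Rg)_b$, extended by $0$, so $\omega\in L_p(\Rn)$.
Since $w$ has compact support and $\Delta w_a=\sum_b\partial_b(\partial_bw_a-\partial_aw_b)$, we get
\begin{equation}\label{eq:biot}
 w=z-K\sigma\quad\text{in }\Rn,\qquad z_a=\sum_b\partial_bE*\omega_{ab}.
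\end{equation}
The Calder\'on--Zygmund inequality gives $\|\nabla z\|_{L_p(\Rn)}\le c\|g\|_{Y_p}$.

Now $w=0$ outside $\overline\Omega$, so \eqref{eq:biot} shows that $\Lambda z=\Lambda K\sigma$.
Therefore
\begin{equation*}
 w=w'+L\sigma\quad\text{in }\Omega,\qquad w':=z-\Lambda z .
\end{equation*}
By Poincar\'e's inequality, $|z(x)-\mean z{W^*}|\le c\ell_W\cm(\nabla z)(x)$ for almost every
$x\in\supp\varphi_W$. This gives $|w'|/d+|\nabla w'|\le c\cm(\nabla z)$. So
$w'\in W^{1,p}_0(\Omega)$, with norm at most $c\|g\|_{Y_p}$.

Finally we insert $Bw=Bw'+\Theta\sigma$ in \eqref{eq:homotopy}. Since $w=Rg-Ng$ in $\Omega$, this
yields
\begin{equation*}
 Ng+\dv\Theta\sigma=Rg-\dv Bw'-Z^{n+1}w .
\end{equation*}
The last two terms are solenoidal, they are supported in $\overline\Omega$, and their norms in
$W^{1,p}(\Rn)$ are at most $c\|g\|_{Y_p}$. So they lie in $V_p$, and the theorem follows.
\end{proof}

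We shall use $\Theta$ on one shell at a time. Let $1=\sum_{k\ge0}\lambda_k$ in $\Omega$, where
$\lambda_k\in C_0^\infty(\Omega)$ is supported where $d\approx\ell_k$, and
$|\nabla^j\lambda_k|\le c_j\ell_k^{-j}$. Since $\Gamma$ is Lipschitz, a dyadic decomposition in
$|x-\zeta|$ shows that
\begin{equation*}
 \int_\Gamma d(x)|x-\zeta|^{-n}\,d\zeta\le c,\qquad
 \int_{\supp\lambda_k}d(x)|x-\zeta|^{-n}\,dx\le c\ell_k .
\end{equation*}
So \eqref{eq:Theta} and Schur's test give
\begin{equation}\label{eq:shell}
 \|\nabla^j(\lambda_k\Theta\sigma)\|_{L_r(\Omega)}\le c_j\,\ell_k^{1-j+1/r}\|\sigma\|_{L_r(\Gamma)},
 \qquad1<r<\infty .
\end{equation}

\subsection{The Harmonic Part of a Flow}
In Definition~\ref{def:X} the time derivative is controlled only on solenoidal test fields. We now
show that a harmonic gradient accounts for the rest.

\begin{theorem}\label{thm:split}
Every $u\in X_p$ can be written $u=v+\nabla h$ in $Q$. Here $h(\cdot,t)$ is harmonic, and $v$ is a
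solenoidal field on $\Rn\times I$ with
\begin{equation}\label{eq:v}
 \|v\|_{L_p(I;W^{1,p}(\Rn))}^p+\|\partial_tv\|_{L_{p'}(I;W^{-1,p'}(\Rn))}^{p'}\le cJ(u).
\end{equation}
If $p\ge\frac{2n}{n+2}$, then $Pu\in C(\overline I;H)$.
\end{theorem}

\begin{proof}
For scalar $f$, let $\cb_0f=\sum_ik_i*(\eta_if)$ and $Z_0f=\sum_i\rho_i*(\eta_if)$. By
\eqref{eq:cone} these operators preserve $C_0^\infty(\Omega)$, and there $\dv\cb_0f=f-Z_0f$. In
particular $Z_0f$ has the same integral as $f$. For a field $\varphi\in C_0^\infty(\Omega)$ we may
therefore set
\begin{equation*}
 \Pi\varphi=\varphi-\cb_0\dv\varphi-\cb Z_0\dv\varphi .
\end{equation*}
Then $\Pi\varphi\in\cv$, and $\Pi\varphi=\varphi$ for $\varphi\in\cv$. Since $\cb_0$ has order $-1$
and $Z_0$ is smoothing,
\begin{equation*}
 \|\Pi\varphi\|_{W^{1,p}(\Rn)}\le c\|\varphi\|_{W^{1,p}(\Rn)},\qquad
 \|\Pi\varphi\|_{W^{-1,p'}(\Rn)}\le c\|\varphi\|_{W^{-1,p'}(\Rn)} .
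\end{equation*}
By the first estimate, the transpose $\Pi^*$ is bounded $V_p'\to W^{-1,p'}(\Omega)$. By the second,
$|\int u\cdot\Pi\varphi\,dx|\le c\|u\|_{W^{1,p}(\Omega)}\|\varphi\|_{W^{-1,p'}(\Rn)}$. So the
Hahn--Banach theorem shows that $\Pi^*$ is bounded on $W^{1,p}(\Omega)$. Moreover
$\partial_t\Pi^*u=\Pi^*\dot u$ for $u\in X_p$, and $u-\Pi^*u$ is a gradient, as it annihilates
$\cv$.

Let $\mathbb P$ be the Leray projection on $\Rn$, which is bounded on every $W^{s,r}(\Rn)$ with
$1<r<\infty$. We define
\begin{equation*}
 v=\mathbb P\,\ce\,\Pi^*u .
\end{equation*}
Then \eqref{eq:v} holds, because Rychkov's operator is bounded on both $W^{1,p}$ and $W^{-1,p'}$.
In $\Omega$, the field $u-v=(u-\Pi^*u)+(1-\mathbb P)\ce\Pi^*u$ is both a gradient and solenoidal.
So it equals $\nabla h$ with $h$ harmonic.

If $p\ge2n/(n+2)$, then $W^{1,p}\subset L_2$ on bounded Lipschitz domains. Let $\chi$ be a cut-off
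function equal to $1$ on $\Omega$, supported in a ball $B_1$. Lions' lemma with
$V=W^{1,p}_0(B_1)$ gives $\chi v\in C(\overline I;L_2)$, and $Pu=P(v|_\Omega)$.
\end{proof}

\section{The Lateral Trace}\label{sec:traces}
\subsection{The Theorem}
For a field $\sigma$ on $\Sigma$ we write
\begin{equation*}
 [\sigma]_\Sigma^q=\int_\Gamma[\sigma(\zeta,\cdot)]^q\,d\zeta
 =\int_I\int_I\frac{\|\sigma(\cdot,t)-\sigma(\cdot,s)\|_{L_q(\Gamma)}^q}{|t-s|^{2-1/p}}\,ds\,dt .
\end{equation*}
The operators $\gamma$, $N$ and $S$ are applied for each fixed $t$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded Lipschitz domain and $1<p<\infty$.

{\rm(i)} If $g\in L_p(I;Y_p)$ and $[Sg]_\Sigma<\infty$, then there is a $u\in X_p$ with
$\gamma u=g$ and
\begin{equation*}
 J(u)\le c\big(\|g\|_{L_p(I;Y_p)}^p+[Sg]_\Sigma^q\big).
\end{equation*}

{\rm(ii)} Assume $(N_q)$, which holds in particular if $p\le2$, or if $\Omega$ is convex or $C^1$.
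Then the trace $g=\gamma u$ of every $u\in X_p$ satisfies
\begin{equation*}
 \|g\|_{L_p(I;Y_p)}^p+[Sg]_\Sigma^q\le cJ(u).
\end{equation*}
The constants depend only on $\Omega$ and $p$.
\end{theorem}

\begin{proof}
(i) Let $\sigma=Sg$, which lies in $L_1(\Sigma)$. Applying Proposition~\ref{prop:decomp} for almost
every $\zeta\in\Gamma$, we obtain fields $\sigma_k$ with
\begin{equation}\label{eq:sigmak}
 \sum_{k\ge0}\Big(\ell_k^{1-p}\|\sigma-\sigma_k\|_{L_p(\Sigma)}^p
 +\ell_k^{1+p'}\|\partial_t\sigma_k\|_{L_{p'}(\Sigma)}^{p'}\Big)\le c[\sigma]_\Sigma^q .
\end{equation}
We split $\Theta\sigma=\Phi+\Psi$ into the locally finite sums
\begin{equation*}
 \Phi=\sum_{k\ge0}\lambda_k\Theta(\sigma-\sigma_k),\qquad
 \Psi=\sum_{k\ge0}\lambda_k\Theta\sigma_k .
\end{equation*}
The supports of the $\lambda_k$ have bounded overlap. So \eqref{eq:shell} and \eqref{eq:sigmak} give
\begin{equation}\label{eq:PhiPsi}
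 \|\nabla^2\Phi\|_{L_p(Q)}^p+\|d^{-1}\nabla\Phi\|_{L_p(Q)}^p+\|\partial_t\Psi\|_{L_{p'}(Q)}^{p'}
 \le c[\sigma]_\Sigma^q .
\end{equation}
In particular $\dv\Phi\in L_p(I;V_p)$. The extension is now defined by
\begin{equation*}
 u=R_0g-\dv\Phi=Ng+\dv\Psi .
\end{equation*}
The first expression and Theorem~\ref{thm:stationary} show that $u\in L_p(I;W_p)$ and
$\gamma u=g$. As $Ng$ is a gradient, the second gives
$\int u\cdot\varphi\,dx=-\int\Psi:\nabla\varphi\,dx$ for $\varphi\in\cv$. Hence $u\in X_p$ with
$\|\dot u(t)\|_{V_p'}\le\|\partial_t\Psi(t)\|_{p'}$, and the estimate follows from
\eqref{eq:PhiPsi}.

(ii) The bound in $L_p(I;Y_p)$ is the usual trace theorem. Write $u=v+\nabla h$ as in
Theorem~\ref{thm:split}. For almost every $t$ we have $\nabla h=u-v\in W^{1,p}(\Omega)$, so
$Sg=S\gamma v$ by Lemma~\ref{lem:noslip}. Applying \eqref{eq:Sq} to the differences
$\gamma v(t)-\gamma v(s)$, we get
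\begin{equation*}
 [Sg]_\Sigma\le c[\gamma v]_\Sigma .
\end{equation*}

To estimate the right-hand side, take $\phi\in C_0^\infty(B(0,1))$ with integral $1$. Let $v_k$ be
the restriction to $\Sigma$ of the convolution in $x$ of $v$ with $\ell_k^{-n}\phi(\cdot/\ell_k)$.
By Lemma~\ref{lem:means}(ii),
\begin{equation*}
 \sum_{k\ge0}\ell_k^{1-p}\|\gamma v-v_k\|_{L_p(\Sigma)}^p\le c\|\nabla v\|_p^p\le cJ(u).
\end{equation*}
According to \eqref{eq:v} we can write $\partial_tv=F_0+\dv F_1$, where $F=|F_0|+|F_1|$ satisfies
$\|F\|_{p'}^{p'}\le cJ(u)$ on $\Rn\times I$. Then
$|\partial_tv_k(\zeta,t)|\le c\ell_k^{-1}\mean{F(\cdot,t)}{B(\zeta,\ell_k)}$, and
Lemma~\ref{lem:means}(i) gives
\begin{equation*}
 \sum_{k\ge0}\ell_k^{1+p'}\|\partial_tv_k\|_{L_{p'}(\Sigma)}^{p'}\le cJ(u).
\end{equation*}
Also $\|\gamma v\|_{L_p(\Sigma)}^p\le cJ(u)$. We apply Proposition~\ref{prop:converse} to
$\gamma v(\zeta,\cdot)$ and $v_k(\zeta,\cdot)$, and integrate over $\Gamma$. This yields
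$[\gamma v]_\Sigma^q\le cJ(u)$.
\end{proof}

\begin{remark}
For an impermeable wall, that is for $g\cdot\nu=0$, one has $Sg=g$. For separated data
$g=a(t)g_0(\zeta)$ with $0\ne Sg_0\in L_q(\Gamma)$, the condition $[Sg]_\Sigma<\infty$ means that
$a\in W^{s,q}(I)$ for $s=(p-1)/(3p-2)$. Since $s<1/3$ and $sq<1$, H\"older continuity of order
$1/3$ suffices for every $p$, and so does an impulsive start. If $Sg_0=0$, no smoothness of $a$ is
needed.
\end{remark}

\begin{remark}\label{rem:sector}
For no $p>2$ does part (ii) hold on all Lipschitz domains. Let $\Omega\subset\R^2$ be the sector
$0<|x|<1$, $0<\arg x<\alpha$, where $\pi<\alpha<2\pi$, and let
$h+\mathrm i\psi=(x_1+\mathrm ix_2)^{\pi/\alpha}$. Take a smooth $\chi$ which is $0$ near the
origin and $1$ near the arc, and set $u_1=(\partial_2(\chi\psi),-\partial_1(\chi\psi))$. Then
$u=tu_1$ belongs to $X_p$ for every $p$.

As $\chi\psi=\psi$ on $\Gamma$, the fields $u_1$ and $\nabla h$ have the same normal component.
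Moreover $(\nabla h)^*\in L_2(\Gamma)$, so $N\gamma u_1=\nabla h$. Near the origin we therefore
have $|S\gamma u_1|=\frac\pi\alpha|x|^{\pi/\alpha-1}$. Hence $[S\gamma u]_\Sigma=\infty$ when
$q(1-\pi/\alpha)\ge1$. For $q>2$ this happens if $\alpha$ is close to $2\pi$. We do not have an
intrinsic description of the traces for domains without $(N_q)$.
\end{remark}

\subsection{Applications}\label{sec:appl}
We return to \eqref{eq:system}. The stress $A(x,t,D)$ is a symmetric matrix, measurable in $(x,t)$
and continuous in the symmetric matrix $D$. We assume that, for some $C,c_0>0$,
\begin{equation*}
 |A(D)|\le C(1+|D|^{p-1}),\qquad A(D):D\ge c_0|D|^p-C,\qquad (A(D)-A(D')):(D-D')\ge0 .
\end{equation*}
Furthermore, we assume
\begin{equation}\label{eq:range}
 p\ge\frac{2n}{n+2}\quad\text{if }\kappa=0,\qquad p\ge\frac{3n+2}{n+2}\quad\text{if }\kappa=1 .
\end{equation}
For $\kappa=1$ this gives $p\ge2$, and the Gagliardo--Nirenberg inequality reads
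\begin{equation}\label{eq:GN}
 \|u\|_{2p'}\le c\|u\|_{W^{1,p}}^a\|u\|_2^{1-a},\qquad a=\frac n{(n+2)p-2n},\qquad 2a\le p-1 .
\end{equation}
Hence $L_\infty(I;L_2)\cap L_p(I;W^{1,p})\subset L_{2p'}(Q)$ in this case.

Let $f\in L_{p'}(I;V_p')$ and $u_0\in H$. A \emph{finite energy solution} of \eqref{eq:system} is a
field $u\in L_\infty(I;L_2)\cap L_p(I;W_p)$ with $\gamma u=g$ and $Pu(0)=u_0$, such that in
$\cd'(I)$
\begin{equation}\label{eq:weak}
 \frac d{dt}\int_\Omega u\cdot\varphi\,dx+\int_\Omega\big(A(Du)-\kappa\,u\otimes u\big):\nabla\varphi\,dx
 =\langle f,\varphi\rangle\qquad\text{for all }\varphi\in\cv .
\end{equation}
By \eqref{eq:GN} and \eqref{eq:weak} such a $u$ lies in $X_p$. So the initial condition makes sense
by Theorem~\ref{thm:split}. The gradient part of $u$ is not prescribed at $t=0$, as it is
determined by $g\cdot\nu$.

\begin{theorem}\label{thm:pde}
Let $\Omega$ be a bounded Lipschitz domain and assume \eqref{eq:range}. If
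\begin{equation}\label{eq:data}
 g\in L_p(I;Y_p),\qquad [Sg]_\Sigma<\infty,\qquad g\cdot\nu\in L_\infty(I;H^{-1/2}(\Gamma)),
\end{equation}
then \eqref{eq:system} has a finite energy solution for all $f$ and $u_0$. It is unique for
$\kappa=0$. Conversely, if $(N_q)$ holds and there is a finite energy solution for some $f$ and
$u_0$, then $g$ satisfies \eqref{eq:data}.
\end{theorem}

\begin{proof}
The converse follows from Theorem~\ref{thm:main}(ii) and \eqref{eq:helmholtz}.

Assume \eqref{eq:data}, and let $G\in X_p$ be the extension of $g$ from Theorem~\ref{thm:main}(i).
Then $PG\in C(\overline I;H)$ by Theorem~\ref{thm:split}, so $G\in L_\infty(I;L_2)$ by
\eqref{eq:helmholtz}. We look for $u=G+y$ with $y\in L_p(I;V_p)$ and $y(0)=y_0:=u_0-PG(0)$, using
the Galerkin and monotonicity method of~\cite{Lad67,Lio69}.

Choose $e_j\in\cv$, orthonormal in $H$, with span dense in $V_p$. Let $y_k(t)$ lie in the span of
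$e_1,\dots,e_k$, let $u_k=G+y_k$ satisfy \eqref{eq:weak} for $\varphi$ in this span, and let
$y_k(0)$ be the orthogonal projection of $y_0$. This system of ordinary differential equations has
a local solution by Carath\'eodory's theorem. Testing with $y_k$ gives
\begin{equation}\label{eq:energy}
 \frac12\frac d{dt}\|y_k\|_2^2+\int_\Omega A(Du_k):Dy_k\,dx
 =\langle f-\dot G,y_k\rangle+\kappa\,b(y_k).
\end{equation}
Here we have used that $G$ and $y$ are solenoidal and that $y$ vanishes on $\Gamma$, so that
\begin{equation*}
 b(y):=\int_\Omega(G+y)\otimes(G+y):\nabla y\,dx
 =\int_\Omega\big((G\cdot\nabla)y\cdot G-(y\cdot\nabla)G\cdot y\big)\,dx .
\end{equation*}
By Korn's inequality, the integral on the left of \eqref{eq:energy} is at least
$c_1\|\nabla y_k\|_p^p-c(1+\|\nabla G\|_p^p)$ for some $c_1>0$. For $\kappa=1$, H\"older's
inequality gives $|b(y)|\le\|G\|_{2p'}^2\|\nabla y\|_p+\|\nabla G\|_p\|y\|_{2p'}^2$. So
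\eqref{eq:GN} and Young's inequality yield, for every $\varepsilon>0$,
\begin{equation*}
 |b(y)|\le\varepsilon\|\nabla y\|_p^p+c_\varepsilon\|G\|_{2p'}^{2p'}
 +c_\varepsilon\|\nabla G\|_p^{p/(p-2a)}\|y\|_2^{2(1-a)p/(p-2a)} .
\end{equation*}
As $2a\le p-1$ and $p\ge2$, the last term is at most
$c_\varepsilon(1+\|\nabla G\|_p^p)(1+\|y\|_2^2)$. Gronwall's lemma now shows that the $y_k$ exist
on $\overline I$ and are bounded in $L_\infty(I;H)\cap L_p(I;V_p)$.

For fixed $j$, the functions $\int y_k\cdot e_j\,dx$ have derivatives bounded in $L_{p'}(I)$, so
they are equicontinuous. Along a subsequence we therefore have $y_k(t)\rightharpoonup y(t)$ in $H$
for every $t$, while $y_k\rightharpoonup y$ in $L_p(I;V_p)$ and
$A(Du_k)\rightharpoonup\overline A$ in $L_{p'}(Q)$. For $\kappa=1$ the embedding $V_p\subset H$ is
compact, so $y_k\to y$ in $L_2(Q)$. Then $y_k\otimes y_k$ and $u_k\otimes u_k$, being bounded in
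$L_{p'}(Q)$, converge weakly there to $y\otimes y$ and $u\otimes u$. In particular
$\int_Ib(y_k)\,dt\to\int_Ib(y)\,dt$.

Thus $u=G+y$ satisfies \eqref{eq:weak} with $\overline A$ in place of $A(Du)$, and $y(0)=y_0$.
Hence $y'\in L_{p'}(I;V_p')$, and by Lions' lemma \eqref{eq:energy} holds for $y$ and
$\overline A$. We integrate both identities over $I$ and use
$\|y(T)\|_2\le\liminf\|y_k(T)\|_2$. This gives
\begin{equation*}
 \limsup_{k\to\infty}\int_QA(Du_k):Du_k\le\int_Q\overline A:Du .
\end{equation*}
By monotonicity, $\int_Q(\overline A-A(D)):(Du-D)\ge0$ for all symmetric $D\in L_p(Q)$. Taking
$D=Du-\varepsilon D'$ and letting $\varepsilon\to0^+$ gives $\overline A=A(Du)$, so $u$ is a
solution.

For $\kappa=0$, the difference $y$ of two solutions lies in $L_p(I;V_p)$ and has $y(0)=0$. By
Lions' lemma and monotonicity, $\|y\|_2$ does not increase, so $y=0$.
\end{proof}

\begin{remark}
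For $p=2$, condition \eqref{eq:data} asks for $g\in L_2(I;H^{1/2}(\Gamma))$ with zero flux, for
$g\cdot\nu\in L_\infty(I;H^{-1/2}(\Gamma))$, and for $Sg\in H^{1/4}(I;L_2(\Gamma))$. By
Theorem~\ref{thm:pde}, these are exactly the data of finite energy solutions on any bounded
Lipschitz domain, both for the Stokes system in $\Rn$ and for the Navier--Stokes equations in
$\R^2$. No smallness is required, and no compatibility condition between $g$ and $u_0$ appears.
\end{remark}

\end{document}
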